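\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\tfib}{tfib}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Zc}{\mathcal{Z}}
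\newcommand{\Cc}{\mathcal{C}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\HZ}{\mathrm{H}\Zz}
\newcommand{\un}{\mathbf{1}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\para}[1]{\medskip\noindent\emph{#1}.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
We prove that the index of a projective variety over a field of characteristic zero is the order of a Galois cohomology class, defined over a purely transcendental extension. This equality persists over every extension of the base field. The class is obtained by smoothing a singular family of zero-cycles, and its order is computed by a degree formula in Morava $K$-theory.
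\end{abstract}

\title[The index as the order of a cohomology class]{The index of a variety is the order of a Galois cohomology class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
The \emph{index} $n(X)$ of a projective variety $X$ over a field $F$ is the greatest common divisor of the degrees of its closed points. By restriction and corestriction, it annihilates every Galois cohomology class which is \emph{split by $X$}, that is, which vanishes over each extension where $X$ has a rational point.

Upper bounds for the index come from characteristic numbers. In \cite[\S9]{Hau12}, Haution uses the integrality of the Chern character to bound the $p$-adic valuation of $n(X)$ in terms of $\dim X$ and $\chi(\Oc_X)$, and proves a degree formula modulo the $p$-part of the index. Lower bounds often come from the order of a class split by $X$. This bound is exact for curves over $p$-adic fields \cite{Lic69} and, at the prime $p$, for the norm variety of a symbol modulo $p$ \cite{SJ06}. In general it is very weak. For instance, over a field of cohomological dimension two, the Severi-Brauer variety of an algebra of exponent two splits no class of order four, however large its index.

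We show that this defect disappears entirely once variables are adjoined to the base field.

\begin{maintheorem}
Let $X$ be a non-empty projective variety over a field $F$ of characteristic zero. There are an integer $m$, a finite set of variables $s$, and a class
\[
\alpha \in H^m(F(s),\Qq/\Zz(m-1))
\]
such that, for every field extension $L/F$, the order of $\alpha_{L(s)}$ is equal to $n(X_L)$.
\end{maintheorem}

Thus the restriction-corestriction bound is optimal for every variety. More precisely, for each prime power $q=p^r$ we construct a class modulo $q$, of degree $\dim X+r+4$, which is split by $X$ and has order $q$ over $L(s)$ exactly when $q$ divides $n(X_L)$. It is a pure symbol when $F$ contains the $q$-th roots of unity (Theorem~\ref{th:main}).

The closest earlier result is due to Vishik \cite[Theorem~1.1]{Vis25}, and is the case $q=2$: in characteristic not two, the parity of $n(X_L)$ is controlled by a pure symbol modulo $2$ over a purely transcendental extension. For quadrics, this goes back to the embedding of quadratic forms in Pfister forms studied by Hoffmann and Izhboldin \cite{HI00}.

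Deciding whether $p$ divides the index and computing the index are problems of a different nature. A class modulo $p^r$ has order $p^r$ when its reduction modulo $p$ is non-zero. The usual way to prove such non-vanishing is to apply Steenrod operations. But when $r\geq 2$ the reduction lifts modulo $p^2$, and the relevant operation vanishes on it (Remark~\ref{rem:steenrod}). We therefore replace Chow groups by Morava $K$-theory, as suggested by the computations of Ravenel and Wilson \cite{RW80}.\\

The proof has three steps. In Part~1 we show that certain motivic cohomology classes on $K\times X$, where $K$ is a singular parameter space, extend to $Y \times X$, where $Y$ is a smooth variety receiving $K$. This works when the weight exceeds $\dim X$. Such classes are then built from families of zero-cycles, and by \cite{EHKSY} these families can be chosen with unobstructed deformations. We combine this with the rigidity argument of Suslin, in the form of \cite[\S4]{SV96}, and with Gabber's theorem \cite{Gab94}. The condition imposed on the classes is one of weight, in the sense of Bondarko \cite{Bon10}.

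In Part~2 we attach to $X$ a smooth variety $P$, and a symbol of length $k+1$ modulo $q$ on $K=S^1\times P$, to which Part~1 applies. The main point is Proposition~\ref{prop:tame}. It states that the obstruction to smoothing vanishes as soon as certain first Chern classes have trivial $p^{k-r}$-th powers.

In Part~3 we prove a degree formula, modelled on the construction of special correspondences by Rost and Voevodsky \cite{Ros06,Voe11}. It shows that the smoothed symbol is non-zero modulo $p$ as long as the $p^{k-1}$-th powers of the same Chern classes survive. The variety $P$ can meet the first condition over $X$, and the second one over $F$, when $p^r$ divides $n(X)$. We end with applications to flexible fields, to central simple algebras and to torsors.

We do not treat fields of positive characteristic, and we make no claim that our degree $m$ is minimal.

\setcounter{tocdepth}{1}
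\tableofcontents

\section{Notations}
\para{Varieties} The base field $F$ has characteristic zero. A \emph{variety} is a reduced quasi-projective scheme over $F$. We fix a prime number $p$, an integer $r\geq 1$, and set $q=p^r$.

\para{Motivic spaces} A \emph{motivic space} is an $\Aa^1$-invariant Nisnevich sheaf of spaces on the category of smooth affine varieties. Every presheaf has an associated motivic space, usually denoted by the same letter. Motivic equivalences over a motivic space are stable under base change \cite[Proposition~3.15]{Hoy17}. We write $\Sing \Mc=|\Mc(-\times\Delta^\bullet)|$ for the $\Aa^1$-localization of a presheaf $\Mc$. The simplicial circle is $S^1$, and $\sigma \in H^{1,0}(S^1,\Zz/q)$ is the canonical generator. Limits and colimits of presheaves are homotopy limits and colimits.

\para{The norm residue theorem} We use the following consequences of \cite{Voe11}. For a motivic space $K$, the map
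\[
\cl \colon H^{k+1,k}(K,\Zz/q) \to H^{k+1}_{\et}(K,\mu_q^{\otimes k})
\]
is injective. When $K$ is a smooth variety, its image consists of the classes which vanish at the generic points. For a field $E$, the group $H^{k+1}(E,\mu_q^{\otimes k})$ is the $q$-torsion subgroup of $H^{k+1}(E,\Qq/\Zz(k))$. An element of this group has order $q$ if and only if its reduction modulo $p$ is non-zero.

\para{Cobordism} We work with $\MGL$-modules over $F$. The unit is $\un$, the twist $(a)[2a]$ is written $\{a\}$, and $M(K)=\MGL\wedge \Sigma^\infty K_+$. For a smooth variety $V$, the ring $\Omega^*(V)=\MGL^{2*,*}(V)$ is the algebraic cobordism ring of \cite{LM07}, by \cite{Lev09}. Moreover
\begin{equation}
\label{eq:vanishing}
\Hom(M(V),\un\{w\}[j])=0 \quad \text{ for } j>0 \text{ and } w \in \Zz.
\end{equation}
The Lazard ring is $\Laz=\Zz[x_1,x_2,\dots]$, with $x_i$ of dimension $i$. We write $[n](t)$ for the $n$-series of the formal group law.

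\para{Koszul complex} Set $x_0=q$, and $\Kos_\rho=\bigotimes_{i=0}^\rho \cone(x_i\colon \un\{i\} \to \un)$. By the theorem of Hopkins and Morel \cite{Hoy15}, we have
\[
\colim_\rho \Kos_\rho=\HZ/q.
\]
This gives $\HZ/q$ an increasing filtration $\Sk_j$, where $\Sk_j/\Sk_{j-1}$ is a sum of modules $\un\{w\}[j]$. The associated complex is the Koszul resolution $\Lambda$ of $\Zz/q$ over $\Laz$. It is the exterior algebra on $e_0,e_1,\dots$, with $\partial e_i=x_i$.

\para{Tame classes} We say that a class in $H^{i,k}(K,\Zz/q)$ is \emph{tame} if the morphism $M(K) \to \HZ/q(k)[i]$ factors through a module obtained by finitely many extensions from modules $\un\{w\}[j]$ with $j \leq 0$.

\part{Smoothing cohomology classes}

\section{Rigidity}
In this section $S$ is the henselization of a smooth affine variety along a closed subscheme $W$, which may be singular. The value of a cohomology theory on $S$ is the colimit of its values on the affine \'etale neighbourhoods of $W$. By \cite{Gab94} and proper base change, for every proper $S$-scheme $C$ and torsion sheaf $\mathcal{F}$ on $C$ we have
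\begin{equation}
\label{eq:gabber}
H^*_{\et}(C,\mathcal{F}) \simeq H^*_{\et}(C\times_SW,\mathcal{F}).
\end{equation}

\begin{proposition}
\label{prop:rigid}
Let $Y$ be a smooth affine variety. Let $f_0,f_1\colon S \to Y$ be morphisms whose restrictions to $W$ are joined by a morphism $\Aa^1_W \to Y$. Then, for every $\MGL$-module $E$, they induce the same map $(E/q)^{**}(Y) \to (E/q)^{**}(S)$.
\end{proposition}
\begin{proof}
We may assume that $S$, hence $W$, is connected. Put $n=q^2$, which kills the groups in the statement. Put also $e=\dim S+2$ and $N=n^e$.

The data define a morphism to $Y$ from the closed subscheme $(S\times\{0,1\}) \cup \Aa^1_W$ of $\Aa^1_S$. Since $Y$ is smooth, it extends to an affine \'etale neighbourhood $U$ of this subscheme. After shrinking, $U$ is connected and $U\times_SW=\Aa^1_W$. It suffices to compare the two sections $s_0,s_1 \colon S \to U$.

We first compactify $U$. Let $\overline{U}$ be the normalization of $\Pp^1_S$ in $U$. The maps $H^1(\overline{U},\Oc((j-1)s_0)) \to H^1(\overline{U},\Oc(js_0))$ are surjections of noetherian modules, hence bijections for large $j$. Therefore $\Oc(js_0)$ has a section which vanishes nowhere on $s_0$. This gives a morphism $h\colon \overline{U} \to \Pp^1_S$ with $h^{-1}(\infty)=js_0$.

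The morphism $h$ is quasi-finite at the points of $\Aa^1_W$. It is then quasi-finite along $s_0$ and $s_1$, since every non-empty closed subset of $S$ meets $W$. Shrinking $U$, we may assume that $h$ is quasi-finite on $U$. Let $\overline{U} \to C \to \Pp^1_S$ be the Stein factorization of $h$. Then $\iota\colon U \to C$ is an open embedding, and $s_0$ is ample on $C$. Let $Z=C-U$.

Let $\Pic(C,Z)$ be the group of line bundles on $C$ with a trivialization on $Z$. The Kummer sequence and \eqref{eq:gabber} give an injection
\[
\Pic(C,Z)/N \hookrightarrow H^2_{\et}(C,\iota_!\mu_N) \simeq H^2_{\et}(C\times_SW,\iota_!\mu_N) \simeq H^0(W,\Zz/N),
\]
where the last isomorphism holds because $U\times_SW=\Aa^1_W$. Both sections have image $1$. Thus $\Oc(s_1-s_0)=\Lc^{\otimes N}$ for some $\Lc \in \Pic(C,Z)$.

For large $j$, the trivialization of $\Lc(js_0)$ on $Z$ extends to a section on $C$, with divisor $D \subset U$. Then $s_0+ND$ and $s_1+Njs_0$ are the divisors of two sections of one line bundle, which agree and are invertible on $Z$. The pencil joining these sections defines a divisor in $U \times \Aa^1$. It is proper and affine over $\Aa^1_S$, hence finite.

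These divisors, the curve $U$ and the morphism $U \to Y$ are defined over some \'etale neighbourhood of $W$, which we now call $S$. For a closed subset $D' \subset U$ finite over $S$, purity for the smooth curve $\pi\colon U \to S$ gives a homomorphism
\[
\MGL^{2,1}_{D'}(U) \to \Hom(\un_S,\pi_!\pi^!\un_S) \to \Hom(M(S),M(U)).
\]
It is compatible with base change and with enlarging $D'$, and sends the class of a section $s$ to $M(s)$. By homotopy invariance, the classes $[s_0+ND]$ and $[s_1+Njs_0]$ have the same image.

Classes of divisors add according to the formal group law, and their $(e+1)$-th powers vanish, since $\dim U<e$. Moreover $[N](t)=0$ modulo $(n,t^{e+1})$. Indeed the points of the formal group in the ideal $(t)$ of $(\Laz/n)[t]/t^{e+1}$ form a group with an $e$-step filtration by $\Zz/n$-modules. It follows that $M(s_0)=M(s_1)$ modulo $n$.
\end{proof}

Let $S_j$ be the henselization of $S\times\Delta^j$ along $W\times \Delta^j$. These form a cosimplicial scheme.

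\begin{corollary}
\label{cor:rigid}
The pull-back $(E/q)^{**}(S) \to (E/q)^{**}(S_j)$ is an isomorphism.
\end{corollary}
\begin{proof}
A vertex of $\Delta^j$ gives a section of $S_j \to S$, so the pull-back is injective. Write $S_j$ as a limit of smooth affine varieties $Y$. On $W\times\Delta^j$, the projection $S_j \to Y$ and the composite $S_j \to S \to S_j \to Y$ are joined by a linear homotopy. Surjectivity follows from Proposition~\ref{prop:rigid}.
\end{proof}

\section{Families of zero-cycles}
Let $a>0$ be an integer and $V$ a smooth variety. For an affine $F$-scheme $W$, let $\Mc_a(V)(W)$ be the space of finite quasi-smooth derived $W$-schemes $Z$ of relative virtual dimension $-a$, equipped with a morphism $Z \to V$. It is pointed by the empty scheme.

Let $\Corr$ be the $\infty$-category of smooth varieties and correspondences $V \leftarrow \widetilde{V} \to V'$, where $\widetilde{V} \to V$ is finite syntomic. Such a correspondence acts by $Z \mapsto Z\times_V\widetilde{V}$, so that $\Mc_a$ is a functor on $\Corr$.

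\begin{theorem}[\cite{EHKSY}]
\label{th:ehksy}
The functor $M$ extends to a symmetric monoidal functor on $\Corr$. There is a morphism of presheaves on smooth affine varieties
\[
\Sing \Mc_a(V) \to \Omega^\infty(M(V)\{a\}),
\]
natural in $V \in \Corr$, which becomes an equivalence after Nisnevich sheafification.
\end{theorem}

The first assertion follows from the identification of $\MGL$-modules with motivic spectra with finite syntomic transfers \cite[\S4.1]{EHKSY}. The second one is the description of Thom spectra of positive rank \cite[\S3.2]{EHKSY}, applied to the product of $V$ and the rank $a$ part of $K$-theory. That description identifies the suspension spectrum of the presheaf with transfers $\Mc_a(V)$ with $M(V)\{a\}$. The identification is given by the external product with $\Mc_a(\Spec F)$, which is natural on $\Corr$.

The presheaf $\Mc_a(V)$ commutes with filtered colimits of rings. It also satisfies \emph{closed gluing}: it sends the empty scheme to a point, and the push-out of two closed embeddings to a fibre product (see \cite[\S16.3]{SAG} and \cite[\S2.3]{EHKSY}).

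\begin{lemma}
\label{lemm:lift}
If $(S,W)$ is an affine henselian pair, then $\Mc_a(V)(S) \to \Mc_a(V)(W)$ is surjective on connected components.
\end{lemma}
\begin{proof}
Let $Z \in \Mc_a(V)(W)$. Since $Z$ is affine, Jouanolou's trick allows us to assume that $V$ is affine. Embed $Z$ in $W\times V\times \Aa^n$. Let $T$ be the henselization of $S\times V\times\Aa^n$ along the underlying scheme of $Z$, and $T_W=T\times_SW$.

The conormal bundle of $Z$ in $T_W$ extends to a vector bundle $\mathcal{N}$ on $T$. By projectivity, the identity of the conormal bundle lifts to a morphism from $\mathcal{N}|_{T_W}$ to the fibre of $\Oc_{T_W} \to \Oc_Z$. So $Z$ maps to the derived zero locus of a cosection of $\mathcal{N}|_{T_W}$. This map is an isomorphism on underlying schemes, by Nakayama's lemma, and on cotangent complexes. Hence it is an equivalence.

Lift the cosection to $T$, and spread it out. After shrinking, its zero locus is an affine quasi-smooth and quasi-finite $S$-scheme $Z'$, mapping to $V$, with $Z'\times_SW=Z$. By Zariski's main theorem the underlying scheme of $Z'$ is open in a finite $S$-scheme. In the restriction of that scheme to $W$, the subset $Z$ is open and closed. Lifting the corresponding idempotent, we obtain an open and closed part of $Z'$ which is finite over $S$ and restricts to $Z$.
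\end{proof}

\begin{lemma}
\label{lemm:kan}
With the notations of Corollary~\ref{cor:rigid}, the restriction map
\[
|\Mc_a(V)(S_\bullet)| \to (\Sing \Mc_a(V))(W)
\]
is an equivalence.
\end{lemma}
\begin{proof}
By closed gluing, the $j$-th relative matching map is the restriction from $S_j$ to the union of $W\times \Delta^j$ and the faces of $S_j$. This pair is henselian, so the map is surjective on components by Lemma~\ref{lemm:lift}. Our map of simplicial spaces is thus a trivial Kan fibration, and induces an equivalence on realizations \cite[\S A.5]{SAG}.
\end{proof}

Next we express tame classes in terms of a diagram in $\Corr$. We write $\tfib$ for the total fibre of a cube.

\begin{proposition}
\label{prop:cube}
Let $k \geq 2$, and let $v \in H^{k+1,k}(K,\Zz/q)$ be a tame class. There is a $(k-1)$-dimensional cube $I \mapsto V_I$ in $\Corr$ such that $v$ factors as
\[
M(K) \to \tfib_I M(V_I)\{k\} \to \HZ/q(k)[k+1].
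\]
\end{proposition}
\begin{proof}
We claim that each $x_i$ factors as
\[
\un\{i\} \to M(T_i) \xrightarrow{c_i} \un,
\]
where $T_i$ is a smooth variety, and $c_i$ is given by a finite syntomic cover of $T_i$ of degree divisible by $q$. For $i=0$ take $q$ copies of the point.

Let $i>0$. By \cite{BEHKSY}, the degree zero part of $\Omega^\infty\MGL$ is the plus construction of the colimit of the Hilbert schemes $\mathrm{Hilb}^{\mathrm{lci}}_e(\Aa^n)$, which are smooth varieties. On such a scheme the tautological cobordism class is $c-e$, where $c$ is the class of the universal cover. The plus construction does not affect $M$. Hence the pointed map $(\Pp^1)^{\wedge i} \to \Omega^\infty \MGL$ given by $x_i$ yields a morphism $\un\{i\} \to M(\mathrm{Hilb}^{\mathrm{lci}}_e(\Aa^n))$, for large $n$ and a large multiple $e$ of $q$. This morphism pulls back $1$ to $0$, and $c-e$ to $x_i$. The claim follows.

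Let $s=k-1$, so that the target of $v$ is $\HZ/q\{k\}[-s]$. Factor $v$ through a module $\Theta$, as in the definition of tameness. By compactness, $\Theta \to \HZ/q\{k\}[-s]$ factors through $\Kos_\rho\{k\}[-s]$ for some $\rho$. The claim gives morphisms
\[
\Kos_\rho \to \bigotimes_{i=0}^\rho \cone(c_i) \to \HZ/q
\]
extending the unit. The second one exists because the degrees of the covers are divisible by $q$. Their composite is the canonical morphism, since $\Hom(\un\{w\}[j],\HZ/q)=0$ for $w\geq 0$ and $j>0$.

The tensor product in the middle is the total cofibre of the image under $M$ of the cube $J \mapsto T_J=\prod_{i\in J}T_i$ in $\Corr$, where $J \subset\{0,\dots,\rho\}$. By the Bousfield-Kan formula, it is the cone of $|M(V_\bullet)| \to \un$, where $V_\bullet$ is the augmented simplicial object of $\Corr$ given by
\[
V_j=\coprod_{J_0\supset\dots\supset J_j\neq\varnothing}T_{J_0}, \qquad V_{-1}=\Spec F.
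\]
Let $\Sigma$ be the cone obtained using the $(s-1)$-skeleton instead of the whole realization. By \cite[Lemma~1.2.4.17]{HA}, it is the total cofibre of the $s$-dimensional cube $I \mapsto M(V_I)$, where $I\subset\{0,\dots,s-1\}$ and $V_I=V_{|I|-1}$. So $\Sigma[-s]$ is the total fibre of this cube.

The same construction, applied to the cube defining $\Kos_\rho$, gives a module $\Sigma'$ mapping to $\Sigma$. The cone of $\Sigma' \to \Kos_\rho$ is an extension of modules $\un\{w\}[j]$ with $j>s$. By \eqref{eq:vanishing}, the morphism from $\Theta$ lifts to $\Sigma'\{k\}[-s]$. Therefore $v$ factors through $\Sigma\{k\}[-s]$.
\end{proof}

\section{The smoothing theorem}

\begin{theorem}
\label{th:smoothing}
Let $X$ be a smooth projective variety of pure dimension $d$, and $k>\max(d,1)$. Let $K$ be a compact motivic space, with classes $\chi \in H^1_{\et}(K,\Zz/q)$ and $a_1,\dots,a_k \in H^1_{\et}(K,\mu_q)$. Assume that the pull-back of $\chi a_1\cdots a_k$ to $K\times X$ is $\cl(v)$ for a tame class $v$.

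Then there are an affine variety $Y$ \'etale over an affine space, a map of motivic spaces $K \to Y$, and classes $\chi^Y,a^Y_1,\dots,a^Y_k$ on $Y$ restricting to the given ones, such that the pull-back of $\chi^Y a^Y_1\cdots a^Y_k$ to $Y\times X$ lies in the image of $\cl$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:cube} to $v$. Put $a=k-d>0$, and
\[
\Phi=\tfib_I M(X\times V_I)\{a\}, \qquad \Zc=\tfib_I \Sing\Mc_a(X\times V_I).
\]
The dual of $M(X)$ is $M(X)\{-d\}$. So $v$ is the composite of a morphism $M(K) \to \Phi$, tensored with $M(X)$, and of a morphism
\begin{equation}
\label{eq:eval}
\Phi\otimes M(X) \to \HZ/q(k)[k+1].
\end{equation}
The latter factors through $(\Phi/q)\otimes M(X)$. By Theorem~\ref{th:ehksy}, the Nisnevich sheaf associated with $\Zc$ is $\Omega^\infty\Phi$.

It follows that $K\times_{\Omega^\infty\Phi}\Zc \to K$ is a Nisnevich local equivalence. Its source is a filtered colimit of presheaves $\Kc$, each a finite colimit of smooth affine varieties. Since $K$ is compact, one of the maps $\rho \colon \Kc \to K$ has a section as a map of motivic spaces. By construction, $\Kc \to K \to \Omega^\infty\Phi$ lifts to $\Zc$.

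By Proposition~\ref{prop:affine} in the appendix, this lift factors as
\[
\Kc \to \Sing W \to \Zc,
\]
where $W$ is an affine scheme of finite type. The first map induces isomorphisms in \'etale cohomology with coefficients in $\mu_q^{\otimes j}$, also after taking the product with $X$. Let $S$ be the henselization of an affine space along a closed embedding of $W$. Lemma~\ref{lemm:kan} and Corollary~\ref{cor:rigid} give maps
\[
\Zc(W) \xleftarrow{\;\sim\;} \tfib_I|\Mc_a(X\times V_I)(S_\bullet)| \longrightarrow \Omega^\infty(\Phi/q)(S).
\]
They are compatible with restriction to smooth affine varieties over $W$. Thus our point of $\Zc(W)$ gives a class in $(\Phi/q)(S)$, whose restriction to $\Kc$ is the reduction of the class pulled back from $K$. Applying \eqref{eq:eval}, we obtain
\[
v^S \in H^{k+1,k}(S\times X,\Zz/q)
\]
restricting to $\rho^*v$ on $\Kc\times X$.

By \eqref{eq:gabber}, the restrictions from $S$ to $\Kc$, and from $S\times X$ to $\Kc\times X$, are isomorphisms in \'etale cohomology. So $\rho^*\chi$ and the $\rho^*a_l$ extend to $S$. The product of the extensions equals $\cl(v^S)$ on $S\times X$, because this is so on $\Kc\times X$. These classes and this equality are defined over some \'etale neighbourhood $Y$ of $W$. The required map is $K \to \Kc \to Y$.
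\end{proof}

\part{A symbol attached to a variety}

\section{The obstruction to tameness}
A line bundle with a trivialization of its $q$-th power, over a smooth variety $V$, has a Kummer class in $H^{1,1}(V,\Zz/q)=H^1_{\et}(V,\mu_q)$.

\begin{proposition}
\label{prop:tame}
Let $k>r$. Let $a_1,\dots,a_k$ be the Kummer classes of globally generated line bundles $\Lc_1,\dots,\Lc_k$ with trivialized $q$-th powers, over a smooth variety $V$. Assume that, for all $l$,
\[
c_1(\Lc_l^{\otimes q/p})^{p^{k-r}}=0 \in \Omega^*(V).
\]
Then the class $\sigma a_1\cdots a_k \in H^{k+1,k}(S^1\times V,\Zz/q)$ is tame.
\end{proposition}

We first reformulate the problem. By \eqref{eq:vanishing}, a class $\xi \in H^{k,k}(V,\Zz/q)$ lifts to $\Sk_k\{k\}[-k]$. The image of a lift in the top graded piece is a cycle in $\Lambda^k\otimes_\Laz\Omega^*(V)$. We write
\[
\omega(\xi) \in H_k(\Lambda\otimes_\Laz\Omega^*(V))
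\]
for its homology class. Again by \eqref{eq:vanishing}, the group $\Hom(M(V),((\HZ/q)/\Sk_{k-1})\{k\}[-k])$ is a homogeneous component of the cokernel of
\[
\partial\colon \Lambda^{k+1}\otimes_\Laz\Omega^*(V) \to \Lambda^k\otimes_\Laz\Omega^*(V).
\]
Hence $\omega(\xi)$ is well defined, and vanishes if and only if $\xi$ lifts to $\Sk_{k-1}\{k\}[-k]$. In that case $\sigma\xi$ factors through $\Sk_{k-1}\{k\}[1-k]$, and is tame by compactness.

The map $\omega$ is multiplicative, up to sign. Indeed by \eqref{eq:vanishing} the product of $\HZ/q$ lifts to a filtered morphism. The induced map of complexes $\Lambda\otimes_\Laz\Lambda\to\Lambda$ lifts the product of $\Zz/q$, and is therefore homotopic to the exterior product.

We now compute $\omega$ on a Kummer class. Let $v_j \in \Laz$ be the coefficient of $t^{p^j}$ in $[p](t)$. Modulo $(p,v_1,\dots,v_j)$, the series $[p](t)$ is divisible by $t^{p^{j+1}}$. So we may write
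\[
[p](t)=p\,\varphi_0(t)+\sum_{j\geq 1}v_j\varphi_j(t),
\]
where $\varphi_j$ is divisible by $t^{p^j}$, and $\varphi_0/t$ is a unit of $\Laz[[t]]$. For $j\geq 1$, choose $\varepsilon_j \in \Lambda^1$ such that $\partial\varepsilon_j=v_j$. All these choices are homogeneous.

We define $u_i\in \Laz[[t]]$ and $w_i \in \Lambda^1[[t]]$ for $0\leq i\leq r-1$ by induction, starting from $u_{-1}=[q](t)$. Put $t_i=[p^{r-1-i}](t)$. If $u_{i-1}=\eta\cdot[p](t_i)$ with $\eta$ a unit, we set
\[
u_i=\eta\cdot\varphi_0(t_i), \qquad w_i=\eta\cdot\sum_{j\geq 1}\varphi_j(t_i)\,\varepsilon_j.
\]
Then $u_i$ is a unit multiple of $t_i$, so the induction can proceed. We have
\begin{equation}
\label{eq:w}
\partial w_i=u_{i-1}-pu_i \quad \text{ and } \quad w_0=\sum_{j\geq1}\varphi_j([q/p](t))\,\varepsilon_j.
\end{equation}
Consequently the element
\[
w=u_{r-1}e_0+\sum_{i=0}^{r-1}p^iw_i
\]
satisfies $\partial w=[q](t)$.

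\begin{lemma}
\label{lemm:kummer}
We have $\omega(a_l)=\pm\, w(c_1(\Lc_l))$.
\end{lemma}
\begin{proof}
We may assume that $V$ is the complement of the zero section in $\Oc(q)$ over a projective space $\Pp$, and that $\Lc_l=\Oc(1)$. Then $M(V)$ is the fibre of $c_1(\Oc(q))\colon M(\Pp) \to M(\Pp)\{1\}$. The relation $\partial w=[q](t)$ gives a morphism from $M(V)$ to the fibre of $\partial \colon \Lambda^1\{1\} \to \Lambda^0\{1\}$, which is $\Sk_1\{1\}[-1]$.

The resulting class $a'\in H^{1,1}(V,\Zz/q)$ satisfies $\omega(a')=\pm w$, and has residue $\pm1$ along the zero section. So $a_l\pm a'$ comes from $H^{1,1}(\Pp,\Zz/q)=F^\times/q$. Such classes lift to $\MGL^{1,1}$, hence are killed by $\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
Let $u_{l,i}$ and $w_{l,i}$ be the values of $u_i$ and $w_i$ at $t=c_1(\Lc_l)$. Note that $u_{l,-1}=0$. We must show that the cycle
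\[
z=\prod_{l=1}^k\Big(u_{l,r-1}e_0+\sum_{i=0}^{r-1}p^iw_{l,i}\Big)
\]
is a boundary. We first compute in the free graded-commutative ring over $\Zz$ on the symbols $e_0,u_{l,i},w_{l,i}$, with the differential given by $\partial e_0=q$ and \eqref{eq:w}. This ring is torsion-free.

Expand $z$, and separate the terms without $e_0$ according to the power of $p$. We get $z=c+qc_1+e_0c_2$, where $c_1$ and $c_2$ do not involve $e_0$, and
\[
c=\sum_{i_1+\dots+i_k\leq r-1}p^{i_1+\dots+i_k}\,w_{1,i_1}\cdots w_{k,i_k}.
\]
Then $z-\partial(e_0c_1)=c+e_0c'$, where $c'$ does not involve $e_0$. As this element is a cycle, we have $\partial c=-qc'$.

To compute $\partial c$, fix $l$, and fix the indices $i_{l'}$ for $l'\neq l$, with sum $I\leq r-1$. The sum over $i_l$ telescopes:
\[
\sum_{i=0}^{r-1-I}p^{I+i}(u_{l,i-1}-pu_{l,i})=-q\,u_{l,r-1-I}.
\]
Dividing by $q$, we obtain
\[
c'=\sum_{i_1+\dots+i_k=r-1}\ \sum_{l=1}^k\pm\, u_{l,i_l}\prod_{l'\neq l}w_{l',i_{l'}}.
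\]

In each term of $c$ or $c'$, at most $r-1$ indices are non-zero. So each term has at least $k-r$ factors of the form $w_{l,0}$. We now return to $\Lambda\otimes_\Laz\Omega^*(V)$, and expand these factors using \eqref{eq:w}. Since $\varepsilon_j^2=0$, the indices $j\geq 1$ in a non-zero product are distinct, and one of them is at least $k-r$. The product is then divisible by $c_1(\Lc_l^{\otimes q/p})^{p^{k-r}}$ for some $l$. Hence $c$ and $c'$ vanish, and $z=\partial(e_0c_1)$.
\end{proof}

\section{The parameter variety}
\label{sect:parameter}
In this section $X$ is a smooth projective variety of pure dimension $d$. We set
\[
k=d+r+2, \qquad \nu=p^{k-1}, \qquad \kappa=p^{(r-1)k}.
\]
Then $\nu=p^{d+1}q>2dq$, so that
\begin{equation}
\label{eq:numerical}
q\,(p^{k-r}-2d)=p^k-2dq>\nu.
\end{equation}

\begin{lemma}
\label{lemm:open}
There is a closed subvariety $X'\subsetneq\Pp^\nu$, with complement $U$, having the following properties.
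\begin{enumerate}[(a)]
\item \label{open:a} We have $c_1(\Oc(1))^{p^{k-r}}=0$ in $\Omega^*(U\times X)$.
\item \label{open:b} If $L/F$ is a field extension such that $q$ divides $n(X_L)$, then every closed point of $X'_L$ has degree divisible by $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal{A}$ be a line bundle on $X$ on whose sections any $q$ distinct geometric points impose independent conditions, and which is globally generated. Let $Z\subset \Pp^\nu\times X$ be the zero locus of $e=p^{k-r}-d$ general sections of $\Oc(1)\boxtimes\mathcal{A}$. Let $X'$ be its image in $\Pp^\nu$. It is a proper subset, since $e>d$.

On $U\times X$ we have $c_1(\Oc(1)\boxtimes\mathcal{A})^e=0$ and $c_1(\mathcal{A})^{d+1}=0$. The class $c_1(\Oc(1))$ belongs to the ideal generated by these two Chern classes. This gives \eqref{open:a}.

A point of $\Pp^\nu$ and $q$ distinct points of $X$ depend on $\nu+qd$ parameters, and impose $qe$ independent conditions on the sections. By \eqref{eq:numerical} we have $qe>\nu+qd$. Therefore every geometric fibre of $Z \to \Pp^\nu$ has fewer than $q$ points.

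If $x$ is a closed point of $X'_L$, it follows that $X_{L(x)}$ has a closed point of degree less than $q$. So the degree of $x$ is divisible by $p$ when $q$ divides $n(X_L)$.
\end{proof}

On $U\times\Pp^{\kappa(\nu+1)-1}$, let $\Hc$ and $\Lc$ be the pull-backs of $\Oc(1)$ from the first and second factors. Let $P_1$ be the $\Gm^2$-torsor of trivializations of $\Hc^{\otimes p}$ and $\Lc^{\otimes q/p}\otimes\Hc^{-1}$. We set
\[
P=(P_1)^k.
\]
This is a smooth geometrically connected variety. Its $l$-th factor provides a line bundle $\Lc_l$ with trivialized $q$-th power, and a Kummer class $a_l$. We write
\[
t_l=c_1(\Lc_l), \qquad h_l=c_1(\Hc_l)=[q/p](t_l).
\]
Proposition~\ref{prop:tame} and Lemma~\ref{lemm:open}\,\eqref{open:a} imply:

\begin{corollary}
\label{cor:tame}
The class $\sigma a_1\cdots a_k$ is tame on $S^1\times P\times X$.
\end{corollary}

Let $\lambda\colon\Laz\to\Fp$ classify the Honda formal group law of height $k$. For this law $[p](t)=t^{p^k}$, and $\lambda$ kills the elements of dimension $i$ when $0<i<p^k-1$.

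\begin{proposition}
\label{prop:lambda}
Let $L/F$ be a field extension such that $q$ divides $n(X_L)$. Then $\lambda$ extends to a ring homomorphism
\[
\lambda\colon \Omega^*(P_L) \to \Fp[t_1,\dots,t_k]/(t_1^{\kappa(\nu+1)},\dots,t_k^{\kappa(\nu+1)}),
\]
such that $\lambda(t_l)=t_l$ and $\lambda(h_l)=t_l^\kappa$. It maps $\Omega^{>0}(P_L)$ into the ideal $(t_1,\dots,t_k)$.
\end{proposition}
\begin{proof}
By the localization sequence and the projective bundle formula, $\Omega^*(P_L)$ is the quotient of $\Laz[h_1,t_1,\dots,h_k,t_k]$ by the ideal generated by the elements
\[
h_l^{\nu+1}, \qquad t_l^{\kappa(\nu+1)}, \qquad [p](h_l), \qquad h_l-[q/p](t_l),
\]
and by the images of $\Omega_*(X'_L)$ in the rings $\Omega^*(\Pp^\nu_L)=\Laz[h_l]/h_l^{\nu+1}$. The displayed elements are sent to zero, since $p^k\geq\nu+1$.

The $\Laz$-module $\Omega_*(X'_L)$ is generated by the classes of resolutions of the integral closed subvarieties $Z\subset X'_L$ \cite[Theorem~4.4.7]{LM07}. The image of such a class is a polynomial in $h_l$, whose coefficients have dimension at most $\nu<p^k-1$. Those of positive dimension are killed by $\lambda$. The coefficient of dimension zero is $\deg Z$. It is the degree of a zero-cycle on $X'_L$, hence is divisible by $p$ by Lemma~\ref{lemm:open}\,\eqref{open:b}.

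The last statement holds because $\Laz$ is concentrated in non-positive codimensions.
\end{proof}

\part{Degree formula and applications}

\section{A degree formula for symbols}
\label{sect:degree}
In this section $F$ contains a primitive $p$-th root of unity, and $k \geq 1$. We set
\[
D=p^k-1, \qquad b=\frac{p^k-1}{p-1}, \qquad \Gamma=\Zz/p\times(\mu_p)^k\simeq(\mu_p)^{k+1}.
\]
Let $g$ be the generator of the first factor of $\Gamma$. A $\Gamma$-torsor has a \emph{symbol} in $H^{k+1}_{\et}(-,\mu_p^{\otimes k})$, the product of its $k+1$ components.

\begin{lemma}
\label{lemm:norm}
There is a smooth projective $\Gamma$-variety $N$ of dimension $D$ with the following property. The symbol of a $\Gamma$-torsor over an extension of $F$ vanishes if and only if the corresponding twist of $N$ has a zero-cycle of degree prime to $p$.
\end{lemma}
\begin{proof}
We perform Rost's construction equivariantly. Start from $\Pp^{p-1}$ with the Heisenberg action of $(\mu_p)^2$. Given the variety $N'$ for $(\mu_p)^i$, consider the tautological \'etale algebra over the variety of sets of $p$ distinct points of $N'$. Its elements of norm one form a $(\mu_p)^{i+1}$-variety, where the last factor acts by scalars. Take an equivariant smooth projective compactification, and iterate.

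The twist of $N$ by the generic torsor over $F(y_0,\dots,y_k)$ is the standard norm variety of the symbol $\{y_0,\dots,y_k\}$. By \cite{SJ06} (see also \cite[\S4 and \S5d]{KM13}), it has a zero-cycle of degree prime to $p$ over an extension if and only if the symbol vanishes there.

Given a torsor $(f_0,\dots,f_k)$ over a field $E$, embed $F(y_0,\dots,y_k)$ into $E(z_0,\dots,z_k)$ by $y_i\mapsto f_iz_i^p$. The lemma follows, since neither condition is affected by a purely transcendental extension.
\end{proof}

The stack $\mathrm{B}\Gamma$ of $\Gamma$-torsors is a motivic space. For a presheaf $K$ over $\mathrm{B}\Gamma$, we let $N_K=K\times_{\mathrm{B}\Gamma}[N/\Gamma]$. This construction preserves motivic equivalences, so it is functorial for maps of motivic spaces over $\mathrm{B}\Gamma$.

If a smooth variety $V$ carries a $(\mu_p)^k$-torsor, we equip $S^1\times V$ with the $\Gamma$-torsor whose first component is $\sigma$. Then $N_{S^1\times V}$ is the mapping torus of the automorphism $g$ of the variety $N_V$.

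Let $\nu=p^{k-1}$, and $B=((\Aa^{\nu+1}-\{0\})/\mu_p)^k$, with its tautological $(\mu_p)^k$-torsor. Let $h_1,\dots,h_k$ be the pull-backs to $B$ of the hyperplane classes of $(\Pp^\nu)^k$. Consider the Moore determinant
\[
y=\det\big(h_l^{p^{i-1}}\big)_{1\leq i,l\leq k} \in \Omega^b(B).
\]

\begin{lemma}
\label{lemm:special}
The image of $y$ in $\CH^b(N_B)/p$ belongs to the image of $g^*-1$.
\end{lemma}
\begin{proof}
Let $\xi\in H^{k,k}(B,\Zz/p)$ be the product of the Kummer classes. Let $Q=Q_{k-1}\cdots Q_0$ be the composite of the first $k$ Milnor operations \cite{Voe03}. Then
\[
Q(\xi)=\pm y \in \CH^b(B)/p.
\]
Indeed this group does not change under extension of $F$, so we may assume that $F$ is algebraically closed. In that case $Q_i$ is a derivation, which kills $h_l$ and sends the $l$-th Kummer class to $\pm h_l^{p^i}$.

By compactness and \cite[\S4.2]{MV99}, the map $S^1\times B\to\mathrm{B}\Gamma$ factors through a smooth variety $B'$. By Lemma~\ref{lemm:norm} the symbol vanishes at the generic points of the smooth variety $N_{B'}$. So it is equal to $\cl(v)$ for some $v\in H^{k+1,k}(N_{B'},\Zz/p)$. We have $Q(v)=0$, because $H^{2b+1,b}$ vanishes on smooth varieties.

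Since $\cl$ is injective, the pull-back of $v$ to $N_{S^1\times B}$ is $\sigma\xi$. Therefore $\sigma y=\pm Q(\sigma\xi)$ vanishes on $N_{S^1\times B}$. We conclude using the exact sequence of the mapping torus
\[
\CH^b(N_B)/p \xrightarrow{g^*-1} \CH^b(N_B)/p \to H^{2b+1,b}(N_{S^1\times B},\Zz/p),
\]
whose second map sends $y$ to $\pm\sigma y$.
\end{proof}

\begin{lemma}
\label{lemm:generation}
For $c\geq b+D$, we have $\Omega^c(N_B)\subset(h_1,\dots,h_k)^b\cdot\Omega^*(N_B)$.
\end{lemma}
\begin{proof}
The variety $N_B$ is the quotient of $N\times(\Aa^{\nu+1}-\{0\})^k$ by $(\mu_p)^k$. The split torus of diagonal matrices acts on it through the second factor. Every cycle degenerates to a cycle stable under this torus (see \cite{FMSS}).

An integral stable subvariety is obtained from the product of a $(\mu_p)^k$-stable subvariety of $N$ and a coordinate subspace. Thus $\CH^*(N_B)$ is generated over $\Zz[h_1,\dots,h_k]$ by classes of codimension at most $D$.

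We have $\CH^*=\Omega^*\otimes_\Laz\Zz$ by \cite{LM07}, and $\Omega^*(N_B)$ vanishes in large codimension. So lifts of these classes generate $\Omega^*(N_B)$ over $\Laz[h_1,\dots,h_k]$. The lemma follows by counting codimensions.
\end{proof}

Let $\mathfrak{m}\subset\Laz$ be the ideal generated by $p$ and by the elements of dimension $i$, for $0<i<D$.

\begin{theorem}[Degree formula]
\label{th:degf}
Let $P$ be a smooth connected variety over $B$. Let $Y$ be a smooth variety with a $\Gamma$-torsor, and $S^1\times P\to Y$ a map of motivic spaces compatible with the torsors. Assume that the symbol vanishes at the generic points of $Y$. Then there is an element $\theta\in\Omega^0(P)$, of degree prime to $p$, such that
\[
\theta\cdot y\in \mathfrak{m}\cdot\Omega^*(P)+(h_1,\dots,h_k)^b\cdot\Omega^{>0}(P).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lemm:norm}, each generic fibre of $N_Y\to Y$ has a zero-cycle of degree prime to $p$. Taking closures and resolving singularities, we obtain a class in $\Omega^D(N_Y)$ having degree prime to $p$ on every fibre.

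Let $\zeta\in\Omega^D(N_P)$ be its pull-back. We have $g^*\zeta=\zeta$, since $\zeta$ comes from the mapping torus $N_{S^1\times P}$. Let $\pi\colon N_P\to P$ be the projection, and $\theta=\pi_*\zeta$. The degree of $\theta$ is the degree of $\zeta$ on a geometric fibre of $\pi$. It is prime to $p$, because a map of motivic spaces from the spectrum of a field to $Y$ is represented by a point of $Y$.

By Lemma~\ref{lemm:special} we may write, in $\Omega^b(N_B)$,
\[
y=g^*y'-y'+\sum_j \ell_jz_j,
\]
where each $\ell_j\in\Laz$ is either equal to $p$, or homogeneous of positive dimension. We pull this relation back to $N_P$, multiply it by $\zeta$, and apply $\pi_*$. Since $\pi \circ g=\pi$ and $g^*\zeta=\zeta$, the terms involving $y'$ cancel. We get
\[
\theta\cdot y=\sum_j\ell_j\cdot\pi_*(\zeta z_j).
\]

If $\ell_j\notin\mathfrak{m}$, then $z_j$ has codimension at least $b+D$. By Lemma~\ref{lemm:generation}, it is a sum of terms $h^\beta z'$, where $h^\beta$ is a monomial of degree $b$, and $z'$ has codimension at least $D$. Then $\pi_*(\zeta h^\beta z')=h^\beta\pi_*(\zeta z')$, and $\pi_*(\zeta z')$ has the same codimension as $z'$, which is positive.
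\end{proof}

\begin{remark}
\label{rem:steenrod}
In Chow groups modulo $p$, the theorem says that $y=\pm Q(\xi)$ vanishes on $P$. For the variety $P$ of Section~\ref{sect:parameter}, we have $h_l=p^{r-1}t_l$ in $\CH^1(P)$. So this gives no information when $r\geq2$. By contrast the homomorphism $\lambda$ sends $h_l$ to $t_l^\kappa$.
\end{remark}

\section{Index and Galois cohomology}

\begin{theorem}
\label{th:main}
Let $X$ be a non-empty projective variety over a field $F$ of characteristic zero. Let $q=p^r$ and $m=\dim X+r+4$. There are a finite set of variables $s$, and a class $\alpha_q\in H^m(F(s),\mu_q^{\otimes(m-1)})$, such that for every field extension $L/F$:
\begin{enumerate}[(i)]
\item \label{main:i} The class $(\alpha_q)_{L(s)}$ is killed by $n(X_L)$.
\item \label{main:ii} If $q$ divides $n(X_L)$, then $(\alpha_q)_{L(s)}$ has order $q$.
\end{enumerate}
When $F$ contains a primitive $q$-th root of unity, one may take for $\alpha_q$ a pure symbol.
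\end{theorem}
\begin{proof}
Let $d=\dim X$. Form the disjoint union of a resolution of $X$, a resolution of its singular locus, and so on, each resolution being an isomorphism over the smooth locus. Multiply the components by projective spaces, so that they all have dimension $d$. This does not change the class of fields over which there is a rational point. We may thus assume that $X$ is smooth of pure dimension $d$.

We use the notations of Section~\ref{sect:parameter}, so that $m=k+2$. By Corollary~\ref{cor:tame}, Theorem~\ref{th:smoothing} applies to $K=S^1\times P$, with $\chi=\sigma$. We obtain a smooth variety $Y$, a map $S^1\times P\to Y$, and a class
\[
\delta=\chi^Ya_1^Y\cdots a_k^Y\in H^{k+1}_{\et}(Y,\mu_q^{\otimes k}).
\]
If $X$ has an $L$-point, then by restricting from $Y\times X$ we see that $\delta_L$ lies in the image of $\cl$. So $\delta$ vanishes at the generic points of $Y_L$.

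Now assume that $q$ divides $n(X_L)$. We claim that $\delta$ has order $q$ at some generic point of $Y_L$. It suffices to prove that its reduction modulo $p$ is non-zero at such a point. For this we may adjoin the $p$-th roots of unity to $L$, as this does not change the $p$-part of the index.

The trivializations of the $\Hc_l^{\otimes p}$ give a morphism $P_L\to B_L$, and the induced $\mu_p$-torsors have classes $a_l$ modulo $p$. If the claim were false, Theorem~\ref{th:degf} would apply over $L$. The homomorphism $\lambda$ of Proposition~\ref{prop:lambda} kills $\mathfrak{m}$, and sends $\theta$ to a unit. We would get
\[
\det\big(t_l^{\kappa p^{i-1}}\big)_{1\leq i,l\leq k}=\lambda(y)\in(t_1,\dots,t_k)^{\kappa b+1}
\]
in the graded ring $\Fp[t_1,\dots,t_k]/(t_1^{\kappa(\nu+1)},\dots,t_k^{\kappa(\nu+1)})$. But this determinant is homogeneous of degree $\kappa b$. It is non-zero, because its monomials are distinct and their exponents are at most $\kappa p^{k-1}=\kappa\nu$. This contradiction proves the claim.

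It remains to descend to a rational function field. The ring $E$ of rational functions on $Y$ is a finite \'etale algebra over a purely transcendental extension $F(s')$. Write $E=F(s')[x]/(f)$ with $f$ monic, and let $\beta\in E$ be the class of $x$. We set $s=(s',x)$, and
\[
\alpha_q=\cores_{E(x)/F(s)}\big(\delta\cup(x-\beta)\big).
\]
This class vanishes over $L(s)$ when $X(L)\neq\varnothing$. So \eqref{main:i} follows by a transfer argument. Over $L$, the irreducible factors of $f$ correspond to the components of $Y_L$. The residues of $\alpha_q$ at these factors are, up to sign, the values of $\delta$ at the generic points. Hence \eqref{main:ii} follows from the claim.

Finally assume that $F$ contains a primitive $q$-th root of unity. Then $\delta=\{y_0,\dots,y_k\}$ with $y_i\in E^\times$. Adjoin variables $z_i$ to $E$, replace $y_i$ by $y_iz_i^q$, and add the new $y_i$ to the set $s'$. By the projection formula, the class $\alpha_q$ becomes the pure symbol $\{y_0,\dots,y_k,f\}$.
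\end{proof}

\begin{proof}[Proof of the theorem of the introduction]
For each prime power $q>1$ dividing $n(X)$, take a class $\alpha_q$ as above, using disjoint sets of variables. Multiply each of them by a symbol of positive length in further new variables, so that all the products have the same degree $m$. Let $\alpha$ be the sum of their images in $H^m(F(s),\Qq/\Zz(m-1))$, where $s$ is the set of all the variables.

Each $\alpha_q$ is an iterated residue of $\alpha$, up to sign. Therefore the order of $\alpha_{L(s)}$ is the least common multiple of the orders of the $(\alpha_q)_{L(s)}$. It divides $n(X_L)$ by \eqref{main:i}. It is divisible by $n(X_L)$ by \eqref{main:ii}, since $n(X_L)$ divides $n(X)$.
\end{proof}

\subsection{Flexible fields}
Following Vishik, a field is called \emph{flexible} if it is purely transcendental, of countably infinite degree, over a subfield. Over such a field no new variables are needed, and we obtain an analog of the theorem of Roquette and Lichtenbaum in every dimension.

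\begin{corollary}
Let $X$ be an integral projective variety over a flexible field $F$ of characteristic zero. Then $n(X)$ is the exponent of the kernel of
\[
\bigoplus_{m\geq 1}H^m(F,\Qq/\Zz(m-1))\to\bigoplus_{m\geq 1}H^m(F(X),\Qq/\Zz(m-1)),
\]
provided that $X$ is smooth.
\end{corollary}
\begin{proof}
Since $X$ is smooth, a class in the kernel vanishes at each closed point by specialization. So it is killed by $n(X)$.

Conversely, $X$ descends to a variety $X_0$ over a subfield $F_0$, such that $F/F_0$ is purely transcendental of infinite degree. We have $n(X_0)=n(X)$. Let $\alpha$ be the class attached to $X_0$, and take its variables $s$ in a set of independent generators of $F/F_0$. Then $\alpha_F$ has order $n(X)$, and it vanishes over $F(X)\supset F_0(X_0)(s)$.
\end{proof}

\subsection{Algebras and torsors}
The order of the Brauer class of an algebra is its exponent. Applying the theorem to a Severi-Brauer variety, we find that the Schur index has a description of the same kind.

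\begin{corollary}
Let $A$ be a central simple algebra over a field $F$ of characteristic zero. There is a Galois cohomology class over some $F(s)$ whose order over $L(s)$ is the Schur index of $A_L$, for every field extension $L/F$.
\end{corollary}

A torsor under a split reductive group is trivial if and only if its quotient by a Borel subgroup has a rational point. This quotient is projective, so we obtain more generally:

\begin{corollary}
Let $T$ be a torsor under a split reductive group, over a field $F$ of characteristic zero. There is a Galois cohomology class over some $F(s)$ with the following property. For every field extension $L/F$, its order over $L(s)$ is the greatest common divisor of the degrees of the finite extensions of $L$ splitting $T$.
\end{corollary}

For a versal torsor this integer is the torsion index of the group. For example, by \cite{Tot05}, a versal torsor of type $E_8$ splits a class of order $2880$ over a rational function field, whereas its Rost invariant has order $60$.

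\addtocontents{toc}{\bigskip}
\appendix
\section{Affine models of finite presheaves}
Let $\Aff$ be the category of affine schemes of finite type over $F$. Let $\mathcal{G}$ be the smallest class of presheaves on $\Aff$ which is closed under finite limits, and contains $\Sing\Mc$ whenever $\Mc$ satisfies closed gluing. Its members are $\Aa^1$-invariant. It contains $\Sing W$ for every $W\in\Aff$.

Let $W_1\leftarrow W_0\to W_2$ be closed embeddings in $\Aff$, and let $\Cc$ be their push-out as presheaves. Let $I_\ell$ be a chain of $2\ell$ affine lines, the point $1$ of each line being glued to the point $0$ of the next one. Let $C_\ell\in\Aff$ be obtained by gluing $W_1$ and $W_2$ to the two ends of $W_0\times I_\ell$. Contracting the two extreme lines gives morphisms $C_{\ell+1}\to C_\ell$.

The same gluing, performed in presheaves, gives a presheaf which is $\Aa^1$-equivalent to $\Cc$ and maps to $C_\ell$. Hence there are compatible maps $\Cc\to\Sing C_\ell$. The next lemma is a version of the classical construction of Moore path spaces.

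\begin{lemma}
\label{lemm:moore}
For $\Zc\in\mathcal{G}$, the following map is an equivalence:
\[
\colim_\ell\Zc(C_\ell)\to\Map(\Cc,\Zc)=\Zc(W_1)\times_{\Zc(W_0)}\Zc(W_2).
\]
\end{lemma}
\begin{proof}
Both sides commute with finite limits in $\Zc$. So we may assume that $\Zc=\Sing\Mc$, where $\Mc$ satisfies closed gluing. Consider the simplicial spaces
\[
A_i=\Mc(W_i\times\Delta^\bullet), \qquad E^\ell=\Mc(W_0\times I_\ell\times\Delta^\bullet), \qquad E=\colim_\ell E^\ell.
\]
By closed gluing, the source of our map is the realization of $(A_1\times A_2)\times_{A_0\times A_0}E$. Since $I_\ell$ is $\Aa^1$-contractible, the map $|E|\to|A_0|\times|A_0|$ is the diagonal. It is therefore enough to show that base change of $E\to A_0\times A_0$ commutes with realization.

For a simplex $\tau\colon\Delta[j]\to A_0\times A_0$, let $E_\tau$ be the pull-back of $E$. By descent in spaces, it suffices to show that $\tau\mapsto|E_\tau|$ sends all morphisms of simplices to equivalences. For this it is enough to treat the inclusion $E_e\to E_\tau$ of the fibre over a vertex $e$ of $\Delta[j]$.

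Let $\gamma$ be an $i$-simplex of $E^\ell_\tau$ lying over an $i$-simplex $\beta$ of $\Delta[j]$, and let $\beta'$ be another $i$-simplex of $\Delta[j]$. View $\beta$ and $\beta'$ as affine maps $\Delta^i\to\Delta^j$. Pulling back $\tau$ along the linear homotopy between them, we obtain two elements of $\Mc(W_0\times\Aa^1\times\Delta^i)$, which we glue to the two ends of $\gamma$. This defines a simplicial map
\[
T\colon E^\ell_\tau\times\Delta[j]\to E^{\ell+1}_\tau,
\]
such that $T(\gamma,\beta')$ lies over $\beta'$, and $\gamma \mapsto T(\gamma,\beta)$ is the transition map.

Contracting $|\Delta[j]|$ onto $e$, we thus deform the transition map $|E^\ell_\tau|\to|E^{\ell+1}_\tau|$ into a map to $|E^{\ell+1}_e|$, by a homotopy which is constant on $|E^\ell_e|$. It follows that $|E_e|\to|E_\tau|$ is an equivalence.
\end{proof}

\begin{proposition}
\label{prop:affine}
Let $\Kc$ be a presheaf which is a finite colimit of smooth affine varieties, and let $\Zc\in\mathcal{G}$. Every map $\Kc\to\Zc$ factors as $\Kc\to\Sing W\to\Zc$, where $W\in\Aff$, and the induced maps
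\[
H^*_{\et}(W\times X,\mu_q^{\otimes j})\to H^*_{\et}(\Kc\times X,\mu_q^{\otimes j})
\]
are isomorphisms for all $j$ and all smooth varieties $X$.
\end{proposition}
\begin{proof}
The statement holds when $\Kc$ is empty or representable. Let $\Kc$ be the push-out of $\Kc_1\leftarrow\Kc_0\to\Kc_2$, and assume that the statement holds for each $\Kc_i$ and every member of $\mathcal{G}$.

For $i=1,2$, factor $\Kc_i\to\Zc$ through $\Sing W_i$. The presheaf $\Sing W_1\times_\Zc\Sing W_2$ belongs to $\mathcal{G}$, and receives a map from $\Kc_0$. Factor this map through $\Sing W_0$. The maps $W_0\to\Sing W_i$ are homotopic to morphisms of schemes $W_0\to W_i$. After multiplying $W_1$ and $W_2$ by affine spaces, we may assume that these are closed embeddings.

Our map now factors as $\Kc\to\Sing\Cc\to\Zc$. By Lemma~\ref{lemm:moore}, the second map factors through $\Sing C_\ell$ for some $\ell$. We take $W=C_\ell$. The assertion on cohomology follows from homotopy invariance and from the Mayer-Vietoris sequence for closed covers.
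\end{proof}

\end{document}
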